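\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\buu}{\bar{\mathcal{U}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rk}{R_{\kappa}}

\begin{document}

\title[A Short Proof of the Diffusive Limit]{A Short Proof of the Diffusive Limit for the Transport Equation with In-Flow Boundary}
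\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of L.~Wu's theorem on the $L^\infty$ diffusive limit of steady neutron transport in a two-dimensional convex domain with in-flow data. The proof uses one explicit supersolution and a comparison between rays in the domain and rays in an osculating disk. It needs no derivative estimate for the boundary layer, no higher-order term in the expansion, and no energy estimate. It applies to Lipschitz data and improves the rate from $\e^{\frac12-\delta}$ to $\e^{1-\delta}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\mathbb{R}^2$ be a bounded convex domain with $C^3$ boundary, curvature $\kappa>0$ and outward unit normal $\nu$. We study the solution $u^\e(x,w)$ of
\begin{equation}\label{transport}
\left\{
\begin{array}{ll}
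\e\, w\cdot\nabla_xu^\e+u^\e-\bar u^\e=0&\text{in }\Omega\times\s^1,\\[2pt]
u^\e=g&\text{on }\Gamma^-=\{(x_0,w)\in\p\Omega\times\s^1:\ w\cdot\nu<0\},
\end{array}
\right.
\end{equation}
as the Knudsen number $\e$ tends to zero. A bar always denotes the velocity average, $\bar u=\frac1{2\pi}\int_{\s^1}u\ud w$.

\subsection{Background and Method}

\subsubsection{Classical Approach}

For small $\e$ one expects $u^\e$ to be close to a harmonic function plus a boundary layer of width $\e$. In the classical theory \cite{BLP,BSS} the layer solves a Milne problem in a flat half-space. Wu and Guo \cite{WG} showed that on a curved boundary this approximation fails in $L^\infty$, because of nearly grazing velocities. It remains adequate in $L^2$; see \cite{LLS,GW2}.

\subsubsection{Geometric Correction}

The remedy found in \cite{WG} for the disk is to keep a curvature term in the Milne problem. When the curvature varies, the layer depends on the tangential variable through its equation, and this dependence is hard to control. Guo and Wu \cite{GW1} controlled it for diffusive boundary conditions, where the leading layer vanishes.

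The in-flow problem \eqref{transport} was solved by Wu \cite{Wu}, with rate $\e^{\frac12-\delta}$ for $g\in C^3$. That proof splits $g$ into a regular and a singular part, establishes weighted $W^{1,\infty}$ bounds for the layers, differentiates the regular layer twice along the boundary, and closes with an $L^{2m}$--$L^\infty$ remainder estimate. The method is developed further in \cite{Wu2}, where it gives the rate $\e^{\frac13-\delta}$ in three dimensions. We know of no earlier proof of the theorem of \cite{Wu} by a different route.

\subsubsection{Maximum Principle}

The use of positivity for \eqref{transport} is classical \cite{BLP,BSS}. The work closest to ours in method is that of Dematt\`e and Vel\'azquez \cite{DV}. In three-dimensional convex domains, they construct supersolutions of the integral equation for $\bar u^\e$, use them to absorb errors that decay exponentially away from the boundary, and compare the domain with its tangent half-spaces. Their main theorem gives convergence of the average on compact subsets of $\Omega$. More recently, Ouyang and Wu \cite{OW} combined barriers with a high-order expansion to obtain an $L^\infty$ approximation in convex polygons. Neither paper treats the layer with geometric correction.

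\subsubsection{Main Methods}

We insert the leading-order approximation into the Duhamel formula instead of the differential equation. The resulting error, which we call the defect, involves a single free flight and contains no derivatives. The proof then has three parts.
\begin{itemize}
\item \textbf{Remainder estimate.} A defect of size $\sigma$ whose average decays exponentially across the layer causes an error $O(\sigma^\gamma)$ for every $\gamma<1$, with no negative power of $\e$. Here we follow the strategy of \cite{DV}, with a supersolution that also serves for the Milne problem. The interior solution has a defect of this kind by the mean value property.
\item \textbf{Moments.} Three velocity moments of the Milne equation give exponential decay of the layer and $C^{\frac12}$ continuity of its average. The first two are the flux and the $K$-integral of radiative transfer \cite{Ch}. They enter the $L^2$ theory of \cite{WG,Wu}, whereas we use them directly in $L^\infty$. The third is an elementary instance of velocity averaging \cite{GLPS}.
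\item \textbf{Comparison of characteristics.} The Milne problem with geometric correction describes transport in the osculating disk. If the curvature changes by $\sigma$, then the depth of a ray, measured in mean free paths, changes by $O(\e\sigma t^2)$ in time $t$. A ray that exits at time $t$ crosses the boundary with normal speed at least of order $\e t$. The factors $\e$ cancel, so the exit time changes by $O(\sigma t)$, uniformly up to the grazing set.
\end{itemize}
The last part, Lemma \ref{comparison}, is the main new step. We use it twice: to compare the layers at two boundary points, and to compare the layer with the problem in $\Omega$. It replaces both the decomposition of the data and the weighted regularity theory of \cite{Wu}. No result of the papers cited above is used in the proof.

\subsection{Main Theorem}

Below, $\eta$ is the distance to $\p\Omega$ divided by $\e$, $\tau$ is the tangential variable, $\phi$ is the velocity angle, and $\rk=1/\kappa$. These are the variables of \cite{Wu}, recalled in Section \ref{coordinates}. We put $L=\e^{-\frac12}$.

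\begin{theorem}\label{main}
Let $g$ be Lipschitz on $\Gamma^-$. Then \eqref{transport} has a unique solution $u^\e\in L^\infty(\Omega\times\s^1)$. There is $\e_0=\e_0(\Omega)>0$ such that, for $0<\e\le\e_0$ and $0<\delta<1$,
\begin{equation}\label{rate}
\nm{u^\e-U-\uu}_{L^\infty(\Omega\times\s^1)}\le C(\delta)\,\e^{1-\delta}\nm{g}_{\mathrm{Lip}}.
\end{equation}
Here the interior solution $U(x)$ solves
\begin{equation}\label{laplace}
\Delta_xU=0\ \text{ in }\Omega,\qquad U=D\ \text{ on }\p\Omega,
\end{equation}
and the boundary layer $\uu(\eta,\tau,\phi)$, extended by zero to $\eta>L$, solves
\begin{equation}\label{milne}
\left\{
\begin{array}{l}
\sin\phi\dfrac{\p\uu}{\p\eta}-\dfrac{\e}{\rk(\tau)-\e\eta}\cos\phi\dfrac{\p\uu}{\p\phi}+\uu-\buu=0\quad\text{for }0<\eta<L,\\[8pt]
\uu(0,\tau,\phi)=g(\tau,\phi)-D(\tau)\quad\text{for }\sin\phi>0,\\[4pt]
\uu(L,\tau,\phi)=\uu(L,\tau,-\phi).
\end{array}
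\right.
\end{equation}
The function $D$ is determined by $\int_{-\pi}^{\pi}\uu(L,\tau,\phi)\sin^2\phi\ud\phi=0$. It is continuous, and $\abs{\uu}\le8\nm{g}_{\mathrm{Lip}}\ue^{-\eta/4}$.
\end{theorem}

\begin{remark}
The functions $D$, $U$ and $\uu$ depend on $\e$ and are the ones constructed in \cite{Wu}; the normalization of $D$ is that in the proof of Lemma 4.1 there. Data with finite $C^3$ norm are Lipschitz, so Theorem \ref{main} contains \cite[Theorems 1.1 and 6.1]{Wu}. The condition $\kappa>0$ is part of the setting of \cite{Wu}, where it makes $\rk$ finite and $\tau$ a coordinate. It cannot be omitted (Remark \ref{flat}), and no exponent above $1$ is possible in \eqref{rate} (Remark \ref{sharp}).
\end{remark}

\subsection{Notation and Paper Structure}

Constants $C$ depend only on $\Omega$, and constants $C(\gamma)$ depend also on $\gamma$. The norm $\nm{g}_{\mathrm{Lip}}$ is $\sup\abs g$ plus the Lipschitz constant of $g$ in $(\tau,\phi)$. By linearity we assume $\nm{g}_{\mathrm{Lip}}\le1$. We often use that $\ue^{-L/8}\le C\e$.

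Section 2 sets up the approximation and the Duhamel formula, and Section 3 proves the remainder estimate. Sections 4 and 5 treat the decay and the continuity of the layer. Section 6 estimates the defect and completes the proof.

\section{Asymptotic Analysis}

\subsection{Boundary Layer Coordinates}\label{coordinates}

Since $\kappa>0$, we can parametrize $\p\Omega$ as $x_0(\tau)$, $\tau\in\mathbb{R}/2\pi\mathbb{Z}$, so that $\nu=(\cos\tau,\sin\tau)$. Then $x_0'=\rk\nu^\perp$ with $\nu^\perp=(-\sin\tau,\cos\tau)$. The function $\rk(\tau)$ is $C^1$, with range $[R_{\min},R_{\max}]\subset(0,\infty)$. For $(x,w)\in\bar\Omega\times\s^1$, let $x_0(\tau)$ be a boundary point nearest to $x$ and write
\begin{equation}\label{variables}
x=x_0(\tau)-\e\eta\,\nu,\qquad w=-\sin\phi\,\nu-\cos\phi\,\nu^\perp.
\end{equation}
The \emph{depth} $\eta=\e^{-1}\operatorname{dist}(x,\p\Omega)$ is defined on all of $\bar\Omega$. We take $\e_0$ so small that $L\ge4$, $\e L\le R_{\min}/2$, and $(\eta,\tau)$ are $C^1$ coordinates on the collar $\{\eta\le L\}$. The datum $g(\tau,\phi)$ extends by continuity to $0\le\phi\le\pi$.

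\subsection{Matching Procedure}

Put $F=-\e/(\rk(\tau)-\e\eta)$. For each fixed $\tau$, let $f(\eta,\tau,\phi)$ solve
\begin{equation}\label{milne f}
\left\{
\begin{array}{l}
\sin\phi\,\p_\eta f+F\cos\phi\,\p_\phi f+f-\bar f=0\quad\text{for }0<\eta<L,\\[3pt]
f(0,\tau,\phi)=g(\tau,\phi)\ \text{ for }\sin\phi>0,\qquad f(L,\tau,\phi)=f(L,\tau,-\phi).
\end{array}
\right.
\end{equation}
Constants solve the differential equation. Hence \eqref{milne}, with its normalization, is equivalent to
\begin{equation}\label{def D}
D(\tau)=\frac1\pi\int_{-\pi}^{\pi}f(L,\tau,\phi)\sin^2\phi\ud\phi,\qquad \uu=f-D\quad\text{for }\eta\le L.
\end{equation}
Then $U$ is defined by \eqref{laplace}. No further terms are needed.

\subsection{Mild Formulation}

We treat the two problems \eqref{transport} and \eqref{milne f} together. A subscript $t$ denotes the value at time $t$ along the backward characteristic from a given point, and $t_b$ is the time at which this curve exits through $\eta=0$. Thus $t_b=0$ exactly when $\eta=0$ and $\sin\phi\ge0$.

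For \eqref{transport} the characteristic is the ray $x-\e tw$. Differentiating \eqref{variables} shows that in the collar
\begin{equation}\label{ode}
\dot\eta_t=-\sin\phi_t,\qquad \dot\phi_t=\frac{\e\cos\phi_t}{\rk(\tau_t)-\e\eta_t},
\end{equation}
and $\dot\tau_t=\dot\phi_t$. For \eqref{milne f} the characteristic solves the same system \eqref{ode} with $\tau_t\equiv\tau$, and $\phi_t$ changes to $-\phi_t$ when $\eta_t$ reaches $L$. It is therefore a ray in the disk of radius $\rk(\tau)$, reflected at most once by the concentric circle of radius $\rk(\tau)-\e L$.

In both problems $t_b\le C/\e$, and
\begin{equation}\label{depth}
\abs{\eta_t-\eta}\le t,\qquad \eta_t\le\eta-t\sin\phi\qquad\text{for }0\le t\le t_b.
\end{equation}
The first inequality is clear. For \eqref{transport}, the second holds at every $x\in\bar\Omega$ because $\Omega$ lies on one side of its tangent line at $x_0(\tau)$. For \eqref{milne f}, it holds because $\sin\phi_t$ is nondecreasing, both along \eqref{ode} and at the reflection.

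Let $X_t$ be the position, that is, $x-\e tw$ in \eqref{transport} and $\eta_t$ in \eqref{milne f}. For boundary data $h$ and a function $\rho$ of position, set
\[
\K[h]=\ue^{-t_b}h(\tau_{t_b},\phi_{t_b}),\qquad \T[\rho]=\int_0^{t_b}\ue^{-t}\rho(X_t)\ud t.
\]
These operators preserve positivity. Since $\eta_t\ge\eta-t$, and in particular $t_b\ge\eta$, we have
\begin{equation}\label{basic}
\K[1]+\T[1]=1,\qquad \K[1]\le\ue^{-\eta},\qquad \T[\ue^{-\eta/4}]\le\tfrac43\ue^{-\eta/4}.
\end{equation}
By integration along characteristics, a bounded function $u$ solves either problem if and only if
\begin{equation}\label{mild}
u=\K[g]+\T[\bar u]
\end{equation}
almost everywhere. For any bounded Borel function $v$ we define the \emph{defect}
\[
E[v]=\K[g]+\T[\bar v]-v.
\]

\section{Remainder Estimate}

Everything in this section holds both for \eqref{transport} and for \eqref{milne f} with $\tau$ fixed.

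\begin{lemma}\label{existence}
Equation \eqref{mild} has a unique bounded solution $u$, and $\abs u\le1$.
\end{lemma}

\begin{proof}
We have $\T[1]\le1-\ue^{-C/\e}$, so $u\mapsto\K[g]+\T[\bar u]$ is a contraction, both on $L^\infty$ and on bounded Borel functions with the supremum norm. By \eqref{basic} it preserves the unit ball.
\end{proof}

We always use the representative that satisfies \eqref{mild} at every point. Let $P\rho=\overline{\T[\rho]}$. This operator is positive and has norm less than one, so $(I-P)^{-1}=\sum_{n\ge0}P^n$ is positive too.

\begin{lemma}\label{barrier}
For every $k>0$ we have $(I-P)^{-1}\ue^{-k\eta}\le C(k)$.
\end{lemma}

\begin{proof}
Let $\psi(y)=4-\ue^{-ky}$ for $y\ge0$ and $\psi(y)=0$ for $y<0$. For $\eta,z\ge0$,
\begin{equation}\label{second difference}
\psi(\eta)-\frac{\psi(\eta+z)+\psi(\eta-z)}2\ \ge\ \ue^{-k\eta}\min\{1,\cosh(kz)-1\}.
\end{equation}
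Indeed, the left side equals $\ue^{-k\eta}(\cosh(kz)-1)$ if $z\le\eta$, and is at least $3-2=1$ if $z>\eta$.

Regard $\psi=\psi(\eta)$ as a function of position. As $\psi$ is nonnegative and nondecreasing, \eqref{depth} gives
\[
P\psi\le\frac1{2\pi}\int_{-\pi}^{\pi}\int_0^\infty\ue^{-t}\psi(\eta-t\sin\phi)\ud t\ud\phi.
\]
We pair $\phi$ with $-\phi$ and use \eqref{second difference} with $z=t\abs{\sin\phi}$. This yields $(I-P)\psi\ge c_k\ue^{-k\eta}$, where
\[
c_k=\frac1{2\pi}\int_{-\pi}^{\pi}\int_0^\infty\ue^{-t}\min\{1,\cosh(kt\sin\phi)-1\}\ud t\ud\phi>0.
\]
Hence $(I-P)^{-1}\ue^{-k\eta}\le\psi/c_k\le4/c_k$.
\end{proof}

\begin{theorem}\label{stability}
Let $u$ solve \eqref{mild}. Suppose that the defect $E=E[v]$ of a bounded function $v$ satisfies
\[
\abs{E}\le A\sigma,\qquad \abs{\bar E}\le A\ue^{-\eta/4}
\]
for some constants $A,\sigma>0$. Then $\abs{u-v}\le A\big(\sigma+C(\gamma)\sigma^\gamma\big)$ for every $0<\gamma<1$.
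\end{theorem}

\begin{proof}
The remainder $R=u-v$ satisfies
\begin{equation}\label{remainder}
R=\T[\bar R]+E.
\end{equation}
Averaging gives $\bar R=(I-P)^{-1}\bar E$. The two hypotheses imply $\abs{\bar E}\le A\sigma^\gamma\ue^{-(1-\gamma)\eta/4}$, so $\abs{\bar R}\le C(\gamma)A\sigma^\gamma$ by Lemma \ref{barrier}. Inserting this into \eqref{remainder} proves the claim.
\end{proof}

\section{Well-Posedness of $\e$-Milne Problem with Geometric Correction}

Lemma \ref{existence} provides $f$, and hence $D$ and $\uu$, with $\abs f\le1$ and $\abs D\le1$. We write $\br{a,b}=\int_{-\pi}^\pi ab\ud\phi$.

\begin{theorem}\label{decay}
The functions $f$ and $D$ are continuous. If $\e_0$ is small enough, then $\abs{\uu}\le8\ue^{-\eta/4}$.
\end{theorem}

\begin{proof}
\emph{Step 1: Continuity.}
The depth $\eta_t$, the exit time $t_b$ and the exit angle $\phi_{t_b}$ of a reflected ray in an annulus depend continuously on its initial state and on the two radii. Tangency to the inner circle causes no jump, since the reflection is then the identity. So the contraction in Lemma \ref{existence}, whose ratio is uniform in $\tau$, preserves continuity in $(\eta,\tau,\phi)$. Thus $f$ and $D$ are continuous.

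\step{Step 2: Moments.}
Fix $\tau$. The equation in \eqref{milne} holds in the sense of distributions. Testing it with a smooth periodic function $\chi(\phi)$ gives
\begin{equation}\label{moment}
\frac{\mathrm d}{\mathrm d\eta}\br{\chi\sin\phi,\uu}=F\br{(\chi\cos\phi)',\uu}-\br{\chi,\uu-\buu}.
\end{equation}
The right side is continuous, so \eqref{moment} holds classically on $[0,L]$.

Let $j=\br{\sin\phi,\uu}$ and $m=\br{\sin^2\phi,\uu}$. The reflection condition gives $j(L)=0$, and \eqref{def D} gives $m(L)=0$. With $\chi=1$ we get $j'=-Fj$, so $j\equiv0$. With $\chi=\sin\phi$ we then get $m'=F\br{\cos2\phi,\uu}$.

\step{Step 3: Decay.}
Let $N=\sup_{\eta,\phi}\ue^{\eta/4}\abs\uu$, which is finite because $L$ is. Since $\abs F\le C\e$, integrating $m'$ from $\eta$ to $L$ gives $\abs{m}\le C\e N\ue^{-\eta/4}$. Therefore, for small $\e_0$,
\[
\abs{\buu}=\frac1{2\pi}\abs{\br{\cos^2\phi,\uu}+m}\le\Big(\frac12+C\e\Big)N\ue^{-\eta/4}\le\frac9{16}N\ue^{-\eta/4}.
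\]
Now $\uu=\K[g-D]+\T[\buu]$, so \eqref{basic} gives $N\le2+\frac43\cdot\frac9{16}N=2+\frac34N$. Hence $N\le8$.
\end{proof}

\section{Regularity of $\e$-Milne Problem with Geometric Correction}

\subsection{Normal Direction}

In this direction we need information only on the average.

\begin{lemma}\label{averaging}
For $\eta,\eta'\in[0,L]$ we have $\abs{\bar f(\eta,\tau)-\bar f(\eta',\tau)}\le C\abs{\eta-\eta'}^{\frac12}$.
\end{lemma}

\begin{proof}
Since $\abs f\le1$, we may assume that $h=\abs{\eta-\eta'}^{\frac12}$ lies in $(0,1]$. Let $\omega=(\sin^2\phi+h^2)^{-1}$ and $\chi=\omega\sin\phi$. Then
\[
\abs\chi\le\omega,\qquad\abs{\chi'}\le\omega,\qquad1-\chi\sin\phi=h^2\omega,\qquad\int_{-\pi}^\pi\omega\ud\phi=\frac{2\pi}{h\sqrt{1+h^2}}\le\frac{2\pi}h.
\]
As $\abs\uu\le2$, the moment $\br{\chi\sin\phi,\uu}$ differs from $2\pi\buu$ by at most $Ch$. By \eqref{moment} its derivative is bounded by $C/h$. So the increment of $\bar f=\buu+D$ is at most $Ch+C\abs{\eta-\eta'}/h\le Ch$.
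\end{proof}

\subsection{Comparison of Characteristics}

We freeze the layer at a boundary point $\tau^*$ by setting
\[
\uu^*(\eta,\phi)=\uu(\eta,\tau^*,\phi),\qquad f^*=D(\tau^*)+\uu^*.
\]
Through $(\eta,\phi)$, these are functions on the phase space of \eqref{transport}, with $\uu^*=0$ for $\eta>L$. They are also functions on the phase space of \eqref{milne f} for any $\tau$.

\begin{lemma}\label{comparison}
In either problem, at every point $(\eta,\tau,\phi)$ with $\eta\le L$,
\[
\abs{E[f^*]}\le C\min\{\sigma,\ue^{-\eta/4}\},\qquad\text{where }\sigma=\abs{\tau-\tau^*}+\e.
\]
\end{lemma}

\begin{proof}
By \eqref{basic},
\begin{equation}\label{frozen defect}
E[f^*]=\K[g-D(\tau^*)]+\T[\buu^*]-\uu^*.
\end{equation}
Theorem \ref{decay} and \eqref{basic} bound this by $C\ue^{-\eta/4}$. That proves the lemma if $\eta\ge L/2$, so let $\eta<L/2$.

Let $(\eta_t,\tau_t,\phi_t)$ be the characteristic of the problem under consideration. Let $(\eta_t^*,\phi_t^*)$ be the characteristic of \eqref{milne f} at $\tau^*$ from the same point $(\eta,\phi)$, and let $t_b^*$ be its exit time. Since $f^*$ solves the latter problem,
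\begin{equation}\label{two rays}
E[f^*]=\bigg(\ue^{-t_b}g(\tau_{t_b},\phi_{t_b})+\int_0^{t_b}\ue^{-t}\bar f^*(\eta_t)\ud t\bigg)
-\bigg(\ue^{-t_b^*}g(\tau^*,\phi^*_{t_b^*})+\int_0^{t_b^*}\ue^{-t}\bar f^*(\eta_t^*)\ud t\bigg).
\end{equation}
Neither curve reaches depth $L$ by time $L/2$. Until that time or its exit, each therefore solves \eqref{ode}, and its variables $\tau$ and $\phi$ move at speed at most $C\e$. In particular $\abs{\tau_t-\tau^*}\le C\sigma(1+t)$. We split \eqref{two rays} at
\[
t_1=\min\{t_b,\ t_b^*,\ L/2-1\}.
\]

\step{Step 1: Estimate before $t_1$.}
Put $z=\abs{\phi_t-\phi_t^*}+\e\abs{\eta_t-\eta_t^*}$. Since $\rk$ is Lipschitz, \eqref{ode} gives $\dot z\le C\e\big(z+\sigma(1+t)\big)$ almost everywhere on $[0,t_1]$. Also $z(0)=0$ and $\e t_1\le1$. Gronwall's inequality, followed by integration of the first equation in \eqref{ode}, yields
\begin{equation}\label{gronwall}
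\abs{\phi_t-\phi_t^*}\le C\e\sigma t(1+t),\qquad\abs{\eta_t-\eta_t^*}\le C\e\sigma t^2(1+t)\qquad\text{for }0\le t\le t_1.
\end{equation}
By Lemma \ref{averaging} and $\e\le\sigma$,
\begin{equation}\label{common part}
\int_0^{t_1}\ue^{-t}\abs{\bar f^*(\eta_t)-\bar f^*(\eta_t^*)}\ud t\le C\sqrt{\e\sigma}\le C\sigma.
\end{equation}
Call the rest of each bracket in \eqref{two rays} its \emph{tail}. Each tail is bounded by $\ue^{-t_1}$, because $\abs g\le1$ and $\abs{f^*}\le1$. If $t_1=L/2-1$, this is at most $C\e$ and we are done.

\step{Step 2: Estimate of the exit times.}
Otherwise one curve exits at $t_1<L/2-1$ and the other at some time $t_2\ge t_1$. Put $s=\min\{1,t_2-t_1\}$. We claim that
\begin{equation}\label{exit}
s\le C\sigma(1+t_1)^2.
\end{equation}
If $t_1=0$, then $\eta=0$ and $\sin\phi\ge0$, so both curves exit at once and $s=0$. Suppose $t_1>0$. On $[0,t_1+s]$, let $y(t)$, $\theta(t)$ and $r(t)$ be the values of $\eta$, $\phi$ and $\rk$ along the curve that exits at $t_2$. The function $q=y-\e y^2/(2R_{\max})$ satisfies $0\le q\le y$, and by \eqref{ode},
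\[
\ddot q=-\frac{\e}{R_{\max}}\bigg(\frac{R_{\max}-\e y}{r-\e y}\cos^2\theta+\sin^2\theta\bigg)\le-\frac\e{R_{\max}}.
\]
So $q$ lies above the parabola $\frac{\e}{2R_{\max}}t(t_1+s-t)$. At time $t_1$ the other curve has depth zero, and \eqref{gronwall} gives
\[
\frac{\e\,t_1s}{2R_{\max}}\le q(t_1)\le y(t_1)\le C\e\sigma t_1^2(1+t_1).
\]
Dividing by $\e t_1$ proves \eqref{exit}.

\step{Step 3: Synthesis.}
If $s=1$, the tails differ by at most $2\ue^{-t_1}s$. If $s<1$, let $g_1$ and $g_2$ be the values of $g$ at the two exit points. By \eqref{gronwall} and the bounds preceding Step 1, these points are within $C\sigma(1+t_1)^2$ of each other in $(\tau,\phi)$. The tails then differ by
\[
\abs{\ue^{-t_1}(g_2-g_1)+\int_{t_1}^{t_2}\ue^{-t}\big(\bar f^*(y(t))-g_2\big)\ud t}\le\ue^{-t_1}\big(C\sigma(1+t_1)^2+2s\big).
\]
In both cases \eqref{exit} bounds the difference by $C\sigma(1+t_1)^2\ue^{-t_1}\le C\sigma$. Together with \eqref{common part}, this proves the lemma.
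\end{proof}

\subsection{Tangential Direction}

\begin{theorem}\label{tangential}
For $0<\gamma<1$, $0\le\eta\le L$ and all $\tau,\tau^*,\phi$,
\[
\abs{D(\tau)-D(\tau^*)}+\abs{\uu(\eta,\tau,\phi)-\uu(\eta,\tau^*,\phi)}\le C(\gamma)\big(\abs{\tau-\tau^*}+\e\big)^\gamma.
\]
\end{theorem}

\begin{proof}
We may assume $\abs{\tau-\tau^*}\le\pi$. By Lemma \ref{comparison}, Theorem \ref{stability} applies to the problem \eqref{milne f} at $\tau$ with $v=f^*$. It gives the stated bound for $f(\eta,\tau,\phi)-f(\eta,\tau^*,\phi)$. The bounds for $D$ and $\uu$ follow from \eqref{def D}.
\end{proof}

\section{Diffusive Limit}

In this section $\K$, $\T$ and $E$ refer to \eqref{transport}, and $0<\gamma<1$ is fixed. Since $D$ is continuous, \eqref{laplace} has a unique solution $U\in C(\bar\Omega)$, and $\abs U\le1$. We have $E[U+\uu]=E_B+E_I$, where
\[
E_B=\K[g-D]+\T[\buu]-\uu,\qquad E_I=\K[D]+\T[U]-U.
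\]

\subsection{Analysis of Boundary Layer}

\begin{lemma}\label{layer defect}
We have $\abs{E_B}\le C(\gamma)\e^\gamma$ and $\abs{E_B}\le C\ue^{-\eta/4}$.
\end{lemma}

\begin{proof}
The second bound follows from Theorem \ref{decay} and \eqref{basic}. It implies the first when $\eta\ge L/2$. At a point $(\eta,\tau,\phi)$ with $\eta<L/2$, choose $\tau^*=\tau$. By \eqref{frozen defect}, at this point
\[
E_B=E[f^*]+\K[D(\tau^*)-D]+\T[\buu-\buu^*].
\]
The first term is $O(\e)$ by Lemma \ref{comparison}. For $t\le\min\{t_b,L/2\}$ the ray stays in the collar and $\abs{\tau_t-\tau^*}\le C\e t$. So Theorem \ref{tangential} gives
\[
\abs{D(\tau_t)-D(\tau^*)}+\abs{\buu(\eta_t,\tau_t)-\buu^*(\eta_t)}\le C(\gamma)\e^\gamma(1+t).
\]
The weight $\ue^{-t}$ in $\K$ and $\T$ absorbs the factor $1+t$. Times $t>L/2$ contribute at most $C\ue^{-L/2}\le C\e$.
\end{proof}

\subsection{Analysis of Interior Solution}

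\begin{lemma}\label{interior defect}
We have $\abs{E_I}\le C(\gamma)\e^\gamma$ and $\abs{\bar E_I}\le2\ue^{-\eta}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Modulus of continuity.}
We show, by the classical barrier argument, that
\begin{equation}\label{holder}
\abs{U(x)-U(x')}\le C(\gamma)\big(\abs{x-x'}+\e\big)^\gamma\qquad\text{for }x,x'\in\bar\Omega.
\end{equation}
The normal $\nu$ is Lipschitz on $\p\Omega$, so Theorem \ref{tangential} gives \eqref{holder} when both points lie on $\p\Omega$.

Next let $x'\in\p\Omega$. Choose an isometric complex coordinate $z$, centered at $x'$, with $\Omega\subset\{\operatorname{Re}z>0\}$. The function $\operatorname{Re}(z^\gamma)$ is harmonic in $\Omega$ and lies between $\cos(\gamma\pi/2)\abs z^\gamma$ and $\abs z^\gamma$. Thus $\abs{U-U(x')}\le C(\gamma)\big(\e^\gamma+\operatorname{Re}(z^\gamma)\big)$ on $\p\Omega$, and hence in $\Omega$ by the maximum principle. This gives \eqref{holder} when one point lies on $\p\Omega$.

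For the general case put $h=x'-x$, and apply the maximum principle to $U(\cdot+h)-U$ on $\Omega\cap(\Omega-h)$. At each boundary point $y$ of this set, either $y$ or $y+h$ lies on $\p\Omega$.

\step{Step 2: Mean value property.}
Since $U=D$ on $\p\Omega$,
\begin{equation}\label{EI}
E_I(x,w)=\int_0^\infty\ue^{-t}\Big(U\big(x-\e\min\{t,t_b\}w\big)-U(x)\Big)\ud t.
\end{equation}
The first bound now follows from \eqref{holder}. For $t<\eta$, the closed disk of radius $\e t$ about $x$ lies in $\Omega$, so the integrand has zero average in $w$. The range $t\ge\eta$ contributes at most $2\ue^{-\eta}$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{existence} gives existence and uniqueness. Theorem \ref{decay} gives the continuity of $D$ and the decay of $\uu$. By Lemmas \ref{layer defect} and \ref{interior defect}, the function $v=U+\uu$ satisfies the hypotheses of Theorem \ref{stability} with $\sigma=\e^\gamma$ and $A=C(\gamma)$. Therefore
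\[
\abs{u^\e-U-\uu}\le C(\gamma)\e^{\gamma^2}\qquad\text{on }\bar\Omega\times\s^1.
\]
The choice $\gamma=\sqrt{1-\delta}$ gives \eqref{rate}.
\end{proof}

\begin{remark}\label{sharp}
The error is in general no smaller than a multiple of $\e$. For $g=x_1$ we have $\uu=0$ and $U=x_1$, and \eqref{EI} gives $E[U]=-\e w_1(1-\ue^{-t_b})$. By \eqref{remainder}, $\nm{u^\e-U}_{L^\infty}\ge\frac12\nm{E[U]}_{L^\infty}\ge\e/4$ for small $\e$.
\end{remark}

\begin{remark}\label{flat}
Without $\kappa>0$, even convergence can fail. Suppose that $\p\Omega$ is smooth and contains a segment followed by a strictly convex arc. Over the segment, read \eqref{milne f} with $F=0$. Take $g=G(\sin\phi)$ with $G$ smooth, $0\le G\le1$, $G=1$ on $[0,a/2]$ and $G=0$ on $[a,1]$.

In this flat problem $\abs{\sin\phi}$ is conserved, so $\overline{\K[g]}\le a\ue^{-\eta}$. Moreover \eqref{depth} still holds, and $\nm P<1$ because $t_b\le2L$ when $\sin\phi\ge\frac12$. Thus Lemma \ref{barrier} gives $\bar f\le Ca$, and so $f\le Ca+\ue^{-L}$ whenever $\sin\phi<0$.

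Now take $x$ over the segment, at distance between $\e/2$ and $\e$ from the start of the arc, with $-w$ pointing towards the arc. If $\eta>0$ and $-\sin\phi>0$ are small enough, the ray in $\Omega$ exits through the arc by time $2$, at an angle $O(\e)$. Hence $u^\e\ge\ue^{-2}$ there. Also $U-D\to0$ as $\eta\to0$. For a small fixed $a$ and all small $\e$, it follows that $u^\e-U-\uu\ge\frac12\ue^{-2}$ on a nonempty open set.
\end{remark}

\end{document}
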